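\documentclass{amsart}
\usepackage[margin=1in, centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bfm}{{\bf m}}
\newcommand{\bw}{{\bf w}}
\newcommand{\EX}{\mathcal{E}^{\rm EX}}
\newcommand{\EL}{\mathcal{E}^{\rm el}}
\newcommand{\EA}{\mathcal{E}^{\wedge}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Reff}{R_{\rm eff}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Linear-size sparsifiers for the exclusion process]{Linear-size sparsifiers for the exclusion process and the quantum cut Hamiltonian}
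\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every weighted graph on $n$ vertices has a reweighted subgraph with $O(n/\eps^2)$ edges on which the Dirichlet energy of the exclusion process is preserved up to a factor $1\pm\eps$, for all particle numbers at once. Equivalently, every quantum cut (Heisenberg) Hamiltonian can be reduced to $O(n/\eps^2)$ terms while the energy of every state is preserved up to this factor. The size is optimal, and the subgraph can be found in deterministic polynomial time. This removes the polylogarithmic factors from a theorem of Basu, Brakensiek, Kothari, and Putterman. We also show that every $\eps$-spectral sparsifier preserves the exclusion energy up to a factor $1\pm O(\sqrt\eps)$, and that the exponent is sharp. The proofs use the monotonicity of the energy under network reduction, which underlies Chen's moving particle lemma.
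\end{abstract}

\maketitle

\section{Introduction and main results}

Spectral sparsification replaces a weighted graph by a sparse one on which the random walk has almost the same Dirichlet energy; see \cite{ST} for the origin of the notion, \cite{SS} for its connection with effective resistances, and \cite{BSS} for sparsifiers of optimal size. Here we study the same problem for many interacting walkers. Let $G=(V,E)$ be a connected graph with $n\geq 2$ vertices and positive conductances $\bc=(c_{xy})_{xy\in E}$, extended by zero to the other pairs. The symbol $\sum_{xy}$ denotes a sum over unordered pairs of distinct vertices, and $\sum_{x,y}$ a sum over $V\times V$. The energy of the random walk is
\begin{equation}\label{eq:el}
\EL_\bc(h)=\langle h,L_\bc h\rangle=\sum_{xy}c_{xy}\,|h(x)-h(y)|^2,\qquad h:V\to\R,
\end{equation}
where $L_\bc$ is the graph Laplacian. The last expression also defines the energy of a complex-valued or vector-valued $h$.

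Fix an integer $q\geq2$ and put $\Omega=\{0,\dots,q-1\}^V$. In the symmetric exclusion process with $q$ species, the contents of $x$ and $y$ are exchanged at rate $c_{xy}$. The ordinary exclusion process is the case $q=2$. Let $\zeta^{xy}$ be the configuration obtained from $\zeta\in\Omega$ by this exchange, and let $(\tau_{xy}f)(\zeta)=f(\zeta^{xy})$, with $\tau_{xx}=I$. The generator is $-\Delta_\bc$, where $\Delta_\bc=\sum_{xy}c_{xy}(I-\tau_{xy})$. The Dirichlet energy with respect to counting measure is
\begin{equation}\label{eq:ex}
\EX_\bc(f)=\langle f,\Delta_\bc f\rangle=\frac12\sum_{xy}c_{xy}\,\|f-\tau_{xy}f\|^2,\qquad f:\Omega\to\R .
\end{equation}
We use the notation of \eqref{eq:el} and \eqref{eq:ex} for weights of either sign.

For $q=2$ the operator $\Delta_\bc$ has two other familiar descriptions. It is the direct sum over $k$ of the Laplacians of the $k$-th Kikuchi (or token) graphs of $G$. Also, in terms of the Pauli matrices $\sigma^1,\sigma^2,\sigma^3$,
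\[
\Delta_\bc=\frac12\sum_{xy}c_{xy}\left(I-\sigma^1_x\sigma^1_y-\sigma^2_x\sigma^2_y-\sigma^3_x\sigma^3_y\right).
\]
This is the Heisenberg Hamiltonian, known in computer science as the \emph{quantum cut} Hamiltonian.

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $(G,\bc)$, $q\geq2$, and $\eps\in(0,1)$, there exist nonnegative conductances $\bc'$, supported on at most $Cq^2n/\eps^2$ edges of $G$, which satisfy
\begin{equation}\label{eq:approx}
(1-\eps)\,\EX_\bc(f)\leq\EX_{\bc'}(f)\leq(1+\eps)\,\EX_\bc(f)\qquad\text{for all } f:\Omega\to\R.
\end{equation}
They can be computed deterministically in time polynomial in $n$.
\end{theorem}

Running times count operations on real numbers. The theorem extends to disconnected graphs by treating each component separately. Since the matrices are real and symmetric, \eqref{eq:approx} also holds for complex states. Replacing $f$ by $f\sqrt\nu$ gives \eqref{eq:approx} for the Dirichlet energy with respect to any permutation-invariant measure $\nu$, such as a Bernoulli product measure or the uniform measure on configurations with $k$ particles. Thus a single sparse graph preserves, for every $k$, each eigenvalue and the logarithmic Sobolev constant of the $k$-particle process up to a factor $1\pm\eps$.

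\begin{remark}\label{rem:optimal}
The order $n/\eps^2$ is optimal, because it is already optimal for one particle \cite{BSS}. We recall the reason. Let $G$ be complete with unit conductances, and let $n^{-1/2}\leq\eps\leq\frac12$. On one-particle configurations, \eqref{eq:approx} reads $(1-\eps)L_\bc\preceq L_{\bc'}\preceq(1+\eps)L_\bc$. Hence $\|L_{\bc'}-L_\bc\|\leq\eps n$, and $\sum_{y\neq x}(c'_{xy}-1)^2\leq\eps^2n^2$ for each $x$. If $x$ retains $k$ edges, then
\[
\frac n4\leq(1-\eps)(n-1)\leq\sum_{y\neq x}c'_{xy}\leq k+\eps n\sqrt k ,
\]
which forces $k\geq 1/(64\eps^2)$.
\end{remark}

Sparsification of local Hamiltonians in the sense of \eqref{eq:approx} was studied by Basu, Brakensiek, and Putterman \cite{BBP}. The closest earlier result is due to Basu, Brakensiek, Kothari, and Putterman \cite{BBKP}. For $q=2$ they obtained \eqref{eq:approx} with $\widetilde O(n/\eps^2)$ randomly sampled edges, where the tilde hides polylogarithmic factors. This left open whether quantum cuts admit sparsifiers of linear size, as classical cuts do by the theorem of Batson, Spielman, and Srivastava \cite{BSS}. Theorem \ref{thm:main} settles the question, with the optimal dependence on $\eps$.

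Our method also applies to sparsifiers that were designed for a single particle. Let $\Reff(x,y)$ be the effective resistance in $(G,\bc)$, that is, the least constant for which
\begin{equation}\label{eq:Reff}
[h(x)-h(y)]^2\leq\Reff(x,y)\,\EL_\bc(h)\qquad\text{for all }h:V\to\R.
\end{equation}
Foster's identity states that $\sum_{xy}c_{xy}\Reff(x,y)=n-1$; see \cite{LP}.

\begin{theorem}\label{thm:sampling}
There is an absolute constant $C$ with the following property. Let $\eps\in(0,1)$. Keep each edge $xy$ independently with a probability
\[
p_{xy}\geq\min\left\{1,\;Cq^2\eps^{-2}c_{xy}\Reff(x,y)\log n\right\},
\]
and give each kept edge the conductance $c'_{xy}=c_{xy}/p_{xy}$. Then \eqref{eq:approx} holds with probability at least $1-1/n$.
\end{theorem}

This is the sampling rule of Spielman and Srivastava. With their algorithm for approximating resistances \cite{SS}, it produces $O(q^2\eps^{-2}n\log n)$ edges in nearly linear time. The next theorem makes no assumption on how $\bc'$ was constructed.

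\begin{theorem}\label{thm:transfer}
Let $\eps\in(0,1)$, and let $\bc'$ be nonnegative conductances on $V$ such that $(1-\eps)L_\bc\preceq L_{\bc'}\preceq(1+\eps)L_\bc$. Then
\begin{equation}\label{eq:transfer}
\left|\EX_{\bc'}(f)-\EX_\bc(f)\right|\leq4200\,q\sqrt\eps\;\EX_\bc(f)\qquad\text{for all }f:\Omega\to\R.
\end{equation}
The order $\sqrt\eps$ cannot be improved, even for $q=2$ and $n=4$.
\end{theorem}

\subsection{Obstacles to Theorem \ref{thm:main}}\label{sec:why}

We first describe two natural arguments and where they stop. The first starts from Chen's moving particle lemma \cite{Chen}, which in operator form says that
\[
I-\tau_{xy}\preceq\Reff(x,y)\,\Delta_\bc .
\]
So each edge carries no larger a share of the exclusion energy than it can carry of the one-particle energy, and one may sample edges by effective resistance. However, matrix concentration inequalities lose the logarithm of the dimension, which is now $n\log q$. The result is a vacuous bound of order $n^2/\eps^2$. In \cite{BBKP} this loss is reduced on expanders by means of an inequality of Alon and Kozma \cite{AK}, and a general graph is then decomposed into expanders. Sampling and decomposition both cost logarithms.

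The second argument takes an optimal one-particle sparsifier and hopes that it is equally accurate for many particles. The following example shows that spectral accuracy alone does not guarantee this. Let $V=\{1,2,3,4\}$ and
\[
c_{12}=c_{34}=c'_{12}=c'_{34}=1/\eps,\qquad c_{13}=c_{24}=c_{14}=c_{23}=1,\qquad c'_{13}=c'_{24}=2,\qquad c'_{14}=c'_{23}=0 .
\]
Then $\EL_{\bc'}(h)-\EL_\bc(h)=-2[h(1)-h(2)][h(3)-h(4)]$, which is at most $\eps\,\EL_\bc(h)$ in absolute value. Take $q=2$ and identify a configuration with its set of occupied vertices. Let $f$ equal $1$ on $\{1,2\}$ and $\{3,4\}$, equal $\sqrt\eps$ on $\{1,3\}$ and $\{2,4\}$, equal $-\sqrt\eps$ on $\{1,4\}$ and $\{2,3\}$, and vanish elsewhere. Then
\begin{equation}\label{eq:example}
\EX_\bc(f)=24+8\eps,\qquad\EX_{\bc'}(f)-\EX_\bc(f)=16\sqrt\eps\geq\tfrac12\sqrt\eps\;\EX_\bc(f).
\end{equation}
This proves the last assertion of Theorem \ref{thm:transfer}.

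Our remedy is to impose one more condition on $\bc'-\bc$, which involves only antisymmetric functions of two vertices. Proposition \ref{prop:criterion} shows that the two conditions together control any number of particles, with no square root. They can be met simultaneously with $O(n/\eps^2)$ edges.

\subsection{Application to anisotropic spin systems}

Theorem \ref{thm:main} extends to other two-qubit interactions. Call $\Pi$ an \emph{XYZ interaction} if $\Pi=\alpha_0I+\sum_{i=1}^3\alpha_i\,\sigma^i\otimes\sigma^i$ with real coefficients and $\Pi\succeq0$. Put $H^\Pi_\bc=\sum_{xy}c_{xy}\Pi_{xy}$. This class contains the EPR Hamiltonian and, after a shift making each term positive semidefinite, the XY Hamiltonian; see \cite{BBKL} for these models.

\begin{proposition}\label{prop:XYZ}
For every $(G,\bc)$ and $\eps\in(0,1)$ there are nonnegative conductances $\bc'$, supported on $O(n/\eps^2)$ edges of $G$, such that $(1-\eps)H^\Pi_\bc\preceq H^\Pi_{\bc'}\preceq(1+\eps)H^\Pi_\bc$ for all XYZ interactions $\Pi$ simultaneously.
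\end{proposition}

\begin{proof}
Put $\sigma^0=I$. Each $\Pi$ is a nonnegative combination of the four Bell projections $\Pi^i=\frac12(\sigma^i\otimes I)(I-\tau)(\sigma^i\otimes I)$, which are symmetric in the two qubits. On a bipartite graph, conjugation by $\sigma^i$ at all vertices of one side turns $\frac12\Delta_\bc$ into $H^{\Pi^i}_\bc$. So for bipartite graphs Theorem \ref{thm:main} gives the claim, with at most $C_0n/\eps^2$ edges, where $C_0=4C$.

A graph with $m$ edges has a bipartite subgraph with at least $m/2$ edges. Sparsify that subgraph with accuracy $\eps_m=2\sqrt{C_0n/m}$ and keep the other edges. At most $3m/4$ edges remain, and every $H^\Pi$ is preserved up to a factor $1\pm\eps_m$. Repeat as long as $\eps_m\leq\eps/16$. Successive accuracies grow by a factor of at least $\sqrt{4/3}$, so their sum is at most $\eps/2$, and the accumulated factor lies between $1-\eps$ and $1+\eps$. When the procedure stops, $m<1024\,C_0n/\eps^2$.
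\end{proof}

We have not tried to optimize the constants, and we do not know whether any dependence on $q$ is necessary. In particular, Theorem \ref{thm:main} says nothing about the interchange process, which requires $q=n$.

The paper proceeds as follows. In \S\ref{sec:reduction} we recall network reduction and derive from it a rough comparison of exclusion energies. In \S\ref{sec:signed} we bound the energy of signed conductances from below, use the rough comparison to control the error term, and obtain the two-condition criterion. In \S\ref{sec:proofs} we verify the criterion in three ways, which proves the three theorems.

\section{Network reduction for the exclusion energy}\label{sec:reduction}

Reducing a connected network at a vertex $x$ means deleting $x$ and giving every pair $yz$ of remaining vertices the conductance
\[
\tilde c_{yz}=c_{yz}+\frac{c_{xy}c_{xz}}{\sum_{v\neq x}c_{xv}} .
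\]
The new network is connected. Completing the square shows that $\EL_{\tilde\bc}(h)$ is the minimum of $\EL_\bc(h)$ over the value $h(x)$. The counterpart for many particles is the following theorem of Caputo, Liggett, and Richthammer.

\begin{proposition}[Octopus inequality {\cite[Theorem 2.3]{CLR}}]\label{prop:octopus}
For $x\in V$ and nonnegative numbers $(c_{xy})_{y\neq x}$, not all zero,
\[
\sum_{y\neq x}c_{xy}(I-\tau_{xy})\succeq\sum_{yz:\;y,z\neq x}\frac{c_{xy}c_{xz}}{\sum_{v\neq x}c_{xv}}\,(I-\tau_{yz}).
\]
\end{proposition}

In \cite{CLR} this is stated for functions of a permutation $\pi$ of $V$. To obtain it on $\Omega$, apply it to $\pi\mapsto f(\zeta\circ\pi)$ and sum over $\zeta$.

The idea we take from \cite{Chen} is to read Proposition \ref{prop:octopus} as $\EX_{\tilde\bc}\leq\EX_\bc$ and to iterate it. There the reduction is continued until two vertices remain. We stop at an arbitrary nonempty set $U\subset V$, and write $\bc^U$ for the conductances obtained by removing the vertices of $V\setminus U$ one at a time. Then
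\begin{equation}\label{eq:reduction}
\EX_{\bc^U}(f)\leq\EX_\bc(f),\qquad\EL_{\bc^U}(u)=\min\left\{\EL_\bc(h):h|_U=u\right\}.
\end{equation}
The second formula also holds for vector-valued $u$, coordinate by coordinate. The minimizer is the harmonic extension of $u$.

Taking $U$ at random gives the next lemma. Comparisons of this type with the complete graph, that is, with constant $\bw$, were studied in \cite{AK} and conjectured in general in \cite{HS}. For us the lemma is only a tool: its constant is far from $1$, and it will be applied to an error term which is already small.

\begin{lemma}\label{lem:rough}
If $\bw$ is nonnegative and $L_\bw\preceq\kappa L_\bc$, then $\Delta_\bw\preceq146\,\kappa\,\Delta_\bc$.
\end{lemma}

\begin{proof}
We use the Araki--Yamagami inequality \cite{AY} for the Hilbert--Schmidt norm: real matrices $A,B$ of the same shape satisfy
\begin{equation}\label{eq:AY}
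\|(AA^T)^{1/2}-(BB^T)^{1/2}\|_\HS\leq\sqrt2\,\|A-B\|_\HS .
\end{equation}

Fix $f$, and put $\ell(x,y)=\|f-\tau_{xy}f\|$ and $r(x)=\min_{z\neq x}\ell(x,z)$. Let $U\subset V$ be nonempty. For $x\in U$, arrange the values of $f$ in a matrix $A_x(f)$, with rows indexed by $(\zeta(x),\zeta|_{V\setminus U})$ and columns by $\zeta|_{U\setminus\{x\}}$. The set of row indices does not depend on $x$, so the matrices
\[
u_U(x)=\left(A_x(f)A_x(f)^T\right)^{1/2},\qquad x\in U,
\]
lie in a common Euclidean space with norm $\|\cdot\|_\HS$. For $x,y\in U$, the matrices $A_y(f)$ and $A_x(\tau_{xy}f)$ differ only by a relabelling of the columns. Hence \eqref{eq:AY} gives $\|u_U(x)-u_U(y)\|_\HS^2\leq2\ell(x,y)^2$. Extend $u_U$ harmonically to $V$, and set $u_\emptyset=0$. By \eqref{eq:reduction},
\begin{equation}\label{eq:upper}
\EL_\bc(u_U)\leq2\sum_{xy}c^U_{xy}\,\ell(x,y)^2\leq2\sum_{xy}c_{xy}\,\ell(x,y)^2 .
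\end{equation}

Next we bound the increments of $u_U$ from below. Let $x,y\in U$ be distinct and let $z\notin U$. Let $S$ be the permutation matrix which exchanges, in a row index, the first coordinate with the coordinate at $z$. Then $A_x(\tau_{xz}f)=SA_x(f)$, and so
\[
\ell(x,z)=\|(I-S)A_x(f)\|_\HS=\|(I-S)u_U(x)\|_\HS .
\]
The same holds for $y$, with the same $S$. Therefore $\ell(y,z)\leq\ell(x,z)+2\|u_U(x)-u_U(y)\|_\HS$. Since $\tau_{xy}=\tau_{xz}\tau_{yz}\tau_{xz}$, it follows that
\begin{equation}\label{eq:lower}
\ell(x,y)\leq2\ell(x,z)+\ell(y,z)\leq3\ell(x,z)+2\|u_U(x)-u_U(y)\|_\HS .
\end{equation}

Now let $U$ be a uniformly random subset of $V$. We claim that for all $x\neq y$,
\begin{equation}\label{eq:random}
\ell(x,y)^2\leq18\,r(x)^2+64\,\mathbb E\|u_U(x)-u_U(y)\|_\HS^2 .
\end{equation}
Choose $z\neq x$ with $\ell(x,z)=r(x)$. If $z=y$, the claim is clear. Otherwise the event $\{x,y\in U,\ z\notin U\}$ has probability $\frac18$. On this event \eqref{eq:lower} gives $\ell(x,y)^2-18r(x)^2\leq8\|u_U(x)-u_U(y)\|_\HS^2$, and the claim follows.

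Average \eqref{eq:random} with the same inequality for $(y,x)$, multiply by $w_{xy}$, and sum over pairs:
\[
\sum_{xy}w_{xy}\,\ell(x,y)^2\leq9\sum_xr(x)^2\,\EL_\bw({\bf 1}_{\{x\}})+64\,\mathbb E\left[\EL_\bw(u_U)\right].
\]
By hypothesis we may replace $\EL_\bw$ by $\kappa\,\EL_\bc$ on the right. Moreover,
\[
\sum_xr(x)^2\,\EL_\bc({\bf 1}_{\{x\}})=\sum_{xy}c_{xy}\left[r(x)^2+r(y)^2\right]\leq2\sum_{xy}c_{xy}\,\ell(x,y)^2 .
\]
Together with \eqref{eq:upper}, this gives $\sum_{xy}w_{xy}\ell(x,y)^2\leq(18+128)\,\kappa\sum_{xy}c_{xy}\ell(x,y)^2$.
\end{proof}

\section{Energy inequality for signed conductances}\label{sec:signed}

To prove \eqref{eq:approx} we must show that the signed weights $\eps\bc\pm(\bc'-\bc)$ have nonnegative exclusion energy. By \eqref{eq:example}, $L_\bfm\succeq0$ does not imply $\Delta_\bfm\succeq0$ when $\bfm$ is signed. We now bound the defect in terms of the square root of $L_\bfm$.

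\begin{lemma}\label{lem:sos}
Let $\bfm$ be real weights with $L_\bfm\succeq0$, and put $w_{xy}=\big[L_\bfm^{1/2}(x,y)\big]^2$ for $x\neq y$. Then
\[
\Delta_\bfm\succeq-q\,\Delta_\bw .
\]
\end{lemma}

\begin{proof}
We first show that for every $o\in V$ and $z\in\R^V$,
\begin{equation}\label{eq:local}
\sum_{x,y}z_xz_y\,\tau_{xy}+q\sum_xz_x^2\,(I-\tau_{xo})\succeq0 .
\end{equation}
Identify $\R^\Omega$ with $(\R^q)^{\otimes V}$, and let $e^x_{ij}$ be the matrix unit $e_{ij}$ acting on the factor at $x$. Thus $\tau_{xy}=\sum_{i,j}e^x_{ij}e^y_{ji}$ for $x\neq y$. For $x\neq o$ and $j,k\in\{0,\dots,q-1\}$, define
\[
T^x_{jk}=\sum_i\left(e^x_{ij}e^o_{ik}-e^x_{ik}e^o_{ij}\right).
\]
This is antisymmetric in $j,k$. Hence, for $x,y\neq o$,
\[
\Gamma_{xy}:=\frac12\sum_{j,k}(T^x_{jk})^TT^y_{jk}=\sum_{i,j,k,l}e^x_{jl}e^o_{kl}\left(e^y_{ij}e^o_{ik}-e^y_{ik}e^o_{ij}\right).
\]
The product in the factor at $o$ vanishes unless $l=i$. We obtain
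\begin{align*}
\Gamma_{xx}&=\sum_{i,j,k}\left(e^x_{jj}e^o_{kk}-e^x_{jk}e^o_{kj}\right)=q\,(I-\tau_{xo}),\\
\Gamma_{xy}&=\sum_{i,j,k}\left(e^x_{ji}e^y_{ij}e^o_{kk}-e^x_{ji}e^y_{ik}e^o_{kj}\right)=\tau_{xy}-\tau_{yo}\tau_{xo}\qquad(x\neq y).
\end{align*}
The expression $\tau_{xy}-\tau_{yo}\tau_{xo}$ vanishes if $x=y$, if $x=o$, or if $y=o$. Therefore the left side of \eqref{eq:local} equals
\[
\Big(\sum_xz_x\tau_{xo}\Big)^2+\frac12\sum_{j,k}\Big(\sum_{x\neq o}z_xT^x_{jk}\Big)^T\Big(\sum_{x\neq o}z_xT^x_{jk}\Big),
\]
which is positive semidefinite.

Apply \eqref{eq:local} with $z_x=L_\bfm^{1/2}(x,o)$ and sum over $o$. The rows of $L_\bfm$ sum to zero, so the first terms add up to
\[
\sum_{x,y}L_\bfm(x,y)\,\tau_{xy}=\sum_{x,y}L_\bfm(x,y)\,(\tau_{xy}-I)=2\Delta_\bfm .
\]
The second terms add up to $2q\Delta_\bw$.
\end{proof}

\begin{remark*}
The operators $T^x_{jk}$ were suggested by the Kraus decomposition of the Werner--Holevo map $X\mapsto(\tr X)I-X^T$ \cite{WH}.
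\end{remark*}

In view of Lemma \ref{lem:rough}, it remains to estimate the one-particle energy of $\bw$. Let $\Lambda$ be the space of antisymmetric functions $F:V\times V\to\R$, which we also regard as matrices. For real weights $\ba$, $h:V\to\R$, and $F\in\Lambda$, define
\begin{equation}\label{eq:two}
\EA_\ba(F)=\sum_{z\in V}\EL_\ba(F(\cdot,z))=\tr(F^TL_\ba F),\qquad
\cB_\ba(h,F)=\sum_{xy}a_{xy}\,[h(x)-h(y)]\,F(x,y).
\end{equation}
The summand in $\cB_\ba$ does not depend on the order of $x$ and $y$. Since $F(y,y)=0$, the value $F(x,y)$ is the increment of $F(\cdot,y)$ between $x$ and $y$. By \eqref{eq:Reff} and \eqref{eq:el} respectively,
\begin{equation}\label{eq:Fbounds}
F(x,y)^2\leq\Reff(x,y)\,\EA_\bc(F),\qquad\sum_{xy}c_{xy}F(x,y)^2\leq\EA_\bc(F).
\end{equation}

The following computation is a form of the known comparison between the Wigner--Yanase skew information and the quantum Fisher information; see \cite{Luo}.

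\begin{lemma}\label{lem:skew}
Let $\bfm$ and $\bw$ be as in Lemma \ref{lem:sos}. For every $h:V\to\R$ there exists $F\in\Lambda$ such that
\[
\EL_\bw(h)\leq\cB_\bfm(h,F)=\EA_\bfm(F).
\]
\end{lemma}

\begin{proof}
Write $M=L_\bfm$, and let $H$ be the diagonal matrix with entries $h(x)$. Subscripts $i,j$ denote entries in a real orthonormal eigenbasis of $M$, with eigenvalues $\mu_i\geq0$. With the convention $0/0=0$, set
\[
F_{ij}=\frac{\mu_i-\mu_j}{\mu_i+\mu_j}\,H_{ij},\qquad J=\frac12\sum_{i,j}\frac{(\mu_i-\mu_j)^2}{\mu_i+\mu_j}\,H_{ij}^2 .
\]
Then $F$ is antisymmetric. Since $(\sqrt{\mu_i}+\sqrt{\mu_j})^2\geq\mu_i+\mu_j$,
\[
\EL_\bw(h)=\frac12\|M^{1/2}H-HM^{1/2}\|_\HS^2=\frac12\sum_{i,j}(\sqrt{\mu_i}-\sqrt{\mu_j})^2H_{ij}^2\leq J .
\]
For $x\neq y$ we have $(MH-HM)(x,y)=m_{xy}[h(x)-h(y)]$. Hence
\[
\cB_\bfm(h,F)=\frac12\langle MH-HM,F\rangle_\HS=\frac12\sum_{i,j}(\mu_i-\mu_j)H_{ij}F_{ij}=J .
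\]
Finally, $\EA_\bfm(F)=\sum_{i,j}\mu_iF_{ij}^2=\frac12\sum_{i,j}(\mu_i+\mu_j)F_{ij}^2=J$.
\end{proof}

The three lemmas combine into a criterion whose hypotheses involve only spaces of dimension at most $n^2$.

\begin{proposition}\label{prop:criterion}
Let $\ba$ be real weights and $\delta>0$. Suppose that for all $h:V\to\R$ and $F\in\Lambda$,
\begin{equation}\label{eq:criterion}
|\EL_\ba(h)|\leq\delta\,\EL_\bc(h),\qquad|\cB_\ba(h,F)|\leq\delta\sqrt{\EL_\bc(h)\,\EA_\bc(F)} .
\end{equation}
Then $|\EX_\ba(f)|\leq1315\,q\,\delta\;\EX_\bc(f)$ for all $f:\Omega\to\R$.
\end{proposition}

\begin{proof}
Put $\bfm=2\delta\bc+\ba$. The first hypothesis gives $L_\bfm\succeq\delta L_\bc\succeq0$, and hence $\EA_\bfm\geq\delta\,\EA_\bc$. By the Cauchy--Schwarz inequality and \eqref{eq:Fbounds}, $\cB_\bc(h,F)^2\leq\EL_\bc(h)\EA_\bc(F)$. With the second hypothesis, this yields
\[
\cB_\bfm(h,F)^2\leq9\delta^2\,\EL_\bc(h)\,\EA_\bc(F)\leq9\delta\,\EL_\bc(h)\,\EA_\bfm(F).
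\]
Given $h$, choose $F$ by Lemma \ref{lem:skew}. The common value $J=\cB_\bfm(h,F)=\EA_\bfm(F)$ satisfies $J^2\leq9\delta\,\EL_\bc(h)J$. So $\EL_\bw(h)\leq J\leq9\delta\,\EL_\bc(h)$, that is, $L_\bw\preceq9\delta L_\bc$. Lemmas \ref{lem:sos} and \ref{lem:rough} now give
\[
2\delta\Delta_\bc+\Delta_\ba=\Delta_\bfm\succeq-q\Delta_\bw\succeq-1314\,q\,\delta\,\Delta_\bc .
\]
As $q\geq2$, we conclude that $\Delta_\ba\succeq-1315\,q\,\delta\,\Delta_\bc$. The hypotheses also hold for $-\ba$, which gives the upper bound.
\end{proof}

\section{Sparsification of the exclusion process}\label{sec:proofs}

Throughout this section $\ba=\bc'-\bc$, and the task is to verify \eqref{eq:criterion}. We first show that, when $\bc'$ is nonnegative, the first condition implies the second at the cost of a square root.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Fix $h:V\to\R$ and $F\in\Lambda$. Orient each pair $xy$, and write $h_{xy}=h(x)-h(y)$. By the normal form of a real antisymmetric matrix,
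\[
F(x,y)=\sum_j\lambda_j\im\big(\phi_j(x)\overline{\phi_j(y)}\big),
\]
where $\lambda_j>0$, and the real and imaginary parts of the functions $\phi_j:V\to\mathbb C$ together form an orthonormal family in $\R^V$. Bessel's inequality and the formula $\EA_\bc(F)=\tr(L_\bc FF^T)$ give
\begin{equation}\label{eq:normal}
\sum_j|\phi_j(x)|^2\leq1\quad(x\in V),\qquad\EA_\bc(F)=\sum_j\lambda_j^2\,\EL_\bc(\phi_j).
\end{equation}

Let $\theta>0$, $k_j=\theta/\lambda_j$, and $\phi_j^\pm=e^{\pm{\rm i}k_jh}\phi_j$. Expanding the squares, we find
\[
|\phi_j^+(x)-\phi_j^+(y)|^2-|\phi_j^-(x)-\phi_j^-(y)|^2=4\sin(k_jh_{xy})\im\big(\phi_j(x)\overline{\phi_j(y)}\big).
\]
Hence $\cB_\ba(h,F)=B_1+B_2$, where
\begin{align*}
B_1&=\sum_j\frac{\lambda_j}{4k_j}\left[\EL_\ba(\phi_j^+)-\EL_\ba(\phi_j^-)\right],\\
B_2&=\sum_{xy}a_{xy}\sum_j\frac{\lambda_j}{k_j}\left[k_jh_{xy}-\sin(k_jh_{xy})\right]\im\big(\phi_j(x)\overline{\phi_j(y)}\big).
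\end{align*}
For $B_1$ we use the hypothesis $|\EL_\ba|\leq\eps\,\EL_\bc$ and the bound
\[
|\phi_j^\pm(x)-\phi_j^\pm(y)|^2\leq2|\phi_j(x)-\phi_j(y)|^2+2k_j^2h_{xy}^2|\phi_j(y)|^2 .
\]
Since $\lambda_j/k_j=\lambda_j^2/\theta$ and $\lambda_jk_j=\theta$, it follows from \eqref{eq:normal} that
\[
|B_1|\leq\frac\eps\theta\,\EA_\bc(F)+\eps\theta\,\EL_\bc(h).
\]
For $B_2$ we use $|t-\sin t|\leq t^2/2$, $\sum_j|\phi_j(x)||\phi_j(y)|\leq1$, and $|a_{xy}|\leq c_{xy}+c'_{xy}$:
\[
|B_2|\leq\frac\theta2\sum_{xy}(c_{xy}+c'_{xy})\,h_{xy}^2\leq\frac{3\theta}2\,\EL_\bc(h).
\]
Thus $|\cB_\ba(h,F)|\leq\frac\eps\theta\EA_\bc(F)+\frac{5\theta}2\EL_\bc(h)$ for every $\theta>0$. Taking the infimum over $\theta$, we obtain \eqref{eq:criterion} with $\delta=\sqrt{10\eps}$. Since $1315\sqrt{10}<4200$, Proposition \ref{prop:criterion} gives \eqref{eq:transfer}. Sharpness was shown in \eqref{eq:example}.
\end{proof}

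To avoid the square root, we encode both conditions of \eqref{eq:criterion} in one sum of rank-one matrices. Consider the space $\mathcal K=(\R^V/\text{constants})\oplus\Lambda$ with
\[
\|(h,F)\|^2=\EL_\bc(h)+\EA_\bc(F).
\]
This is a Euclidean norm, by the connectedness of $G$ and \eqref{eq:Fbounds}, and $\dim\mathcal K\leq n^2$. Orient each edge $e=xy$, and define $v_e\in\mathcal K$ by
\[
\langle v_e,(h,F)\rangle=\sqrt{c_{xy}/2}\;\big[h(x)-h(y)+F(x,y)\big].
\]
We write these vectors in an orthonormal basis of $\mathcal K$. The point of the next lemma is that, although the dimension is quadratic in $n$, the sum of their squared norms is linear.

\begin{lemma}\label{lem:vectors}
We have $\|v_e\|^2\leq c_{xy}\Reff(x,y)$ for each edge $e=xy$, and
\[
\sum_ev_ev_e^T\preceq I,\qquad\sum_e\|v_e\|^2\leq n-1 .
\]
If numbers $s_e\geq0$ satisfy
\begin{equation}\label{eq:target}
\Big\|\sum_e(s_e-1)\,v_ev_e^T\Big\|\leq t:=\frac{\eps}{2630\,q}
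\end{equation}
in operator norm, then the conductances $c'_e=s_ec_e$ satisfy \eqref{eq:approx}.
\end{lemma}

\begin{proof}
By definition, $\langle v_e,(h,F)\rangle^2\leq c_{xy}\big([h(x)-h(y)]^2+F(x,y)^2\big)$. By \eqref{eq:Reff} and the first inequality in \eqref{eq:Fbounds}, the right side is at most $c_{xy}\Reff(x,y)\|(h,F)\|^2$. This bounds $\|v_e\|^2$, and Foster's identity bounds the sum of these numbers. Summing the same right side over $e$ and using the second inequality in \eqref{eq:Fbounds} gives $\sum_ev_ev_e^T\preceq I$.

Let $X=\sum_e(s_e-1)v_ev_e^T$. Then
\[
\langle(h,0),X(h,0)\rangle=\tfrac12\EL_\ba(h),\qquad\langle(h,0),X(0,F)\rangle=\tfrac12\cB_\ba(h,F).
\]
So \eqref{eq:target} implies \eqref{eq:criterion} with $\delta=2t=\eps/(1315q)$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
We use the matrix Bernstein inequality \cite[Theorem 1.4]{Tropp}. It says that independent, centered, symmetric $D\times D$ random matrices $X_e$ with $\|X_e\|\leq b$ and $\sum_e\mathbb E[X_e^2]\preceq\gamma I$ satisfy
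\[
\mathbb P\Big(\Big\|\sum_eX_e\Big\|\geq t\Big)\leq2D\exp\Big(-\frac{t^2/2}{\gamma+bt/3}\Big).
\]
Let $t$ be as in \eqref{eq:target} and $\rho=11\,t^{-2}\log n$. Take $C=11\cdot2630^2$, so that $p_e\geq\min\{1,\rho\|v_e\|^2\}$ by Lemma \ref{lem:vectors}. Let $s_e=1/p_e$ if $e$ is kept and $s_e=0$ otherwise, and put $X_e=(s_e-1)v_ev_e^T$. If $p_e=1$, then $X_e=0$. Otherwise $\|X_e\|\leq\|v_e\|^2/p_e\leq1/\rho$ and $\mathbb E[X_e^2]\preceq\rho^{-1}v_ev_e^T$. We may therefore take $b=\gamma=1/\rho$. It follows that \eqref{eq:target} fails with probability at most $2n^2\exp(-3\rho t^2/8)\leq2n^{-2}\leq1/n$.
\end{proof}

For the main theorem we need the version of the Batson--Spielman--Srivastava theorem in which the trace takes the place of the dimension. It is due to Cohen, Nelson, and Woodruff.

\begin{proposition}[Row selection in terms of stable rank \cite{CNW}]\label{prop:CNW}
There is an absolute constant $C_1$ with the following property. Let $(v_e)$ be a finite family in $\R^D$ with $\sum_ev_ev_e^T\preceq I$ and $\sum_e\|v_e\|^2\leq k$, where $k\geq1$. For every $t\in(0,1)$ there are numbers $s_e\geq0$, at most $C_1k/t^2$ of them nonzero, such that $\|\sum_e(s_e-1)v_ev_e^T\|\leq t$. They can be found in deterministic polynomial time.
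\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $q^2/\eps^2\geq n$, take $\bc'=\bc$. Otherwise apply Proposition \ref{prop:CNW} to the vectors of Lemma \ref{lem:vectors}, with $k=n-1$ and $t=\eps/(2630q)$. This gives numbers $s_e\geq0$ satisfying \eqref{eq:target}, of which at most $2630^2C_1q^2n/\eps^2$ are nonzero. By Lemma \ref{lem:vectors}, the conductances $c'_e=s_ec_e$ satisfy \eqref{eq:approx}. The space $\mathcal K$ has dimension at most $n^2$ and an explicit inner product. Hence an orthonormal basis, the coordinates of the vectors $v_e$, and the numbers $s_e$ can all be computed in time polynomial in $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} G. Alon and G. Kozma, \emph{Comparing with octopi}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 2672--2685.

\bibitem{AY} H. Araki and S. Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. \textbf{81} (1981), 89--96.

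\bibitem{BBKL} A. Bakshi, A. Basu, P. Kothari, and A. Li, \emph{Sharp bounds on the eigenvalues of Kikuchi graphs and applications to Quantum Max Cut} (2026), arXiv:2605.14994.

\bibitem{BBKP} A. Basu, J. Brakensiek, P. K. Kothari, and A. Putterman, \emph{Quantum cut sparsifiers} (2026), arXiv:2606.09728.

\bibitem{BBP} A. Basu, J. Brakensiek, and A. Putterman, \emph{Many Hamiltonians are sparsifiable} (2026), arXiv:2605.02211.

\bibitem{BSS} J. Batson, D. A. Spielman, and N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. \textbf{41} (2012), 1704--1721.

\bibitem{CLR} P. Caputo, T. M. Liggett, and T. Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. \textbf{23} (2010), 831--851.

\bibitem{Chen} J. P. Chen, \emph{The moving particle lemma for the exclusion process on a weighted graph}, Electron. Commun. Probab. \textbf{22} (2017), arXiv:1606.01577.

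\bibitem{CNW} M. B. Cohen, J. Nelson, and D. P. Woodruff, \emph{Optimal approximate matrix product in terms of stable rank}, Proceedings of ICALP 2016; full version at arXiv:1507.02268.

\bibitem{HS} J. Hermon and J. Salez, \emph{The interchange process on high-dimensional products}, Ann. Appl. Probab. \textbf{31} (2021), 84--98.

\bibitem{Luo} S. Luo, \emph{Wigner--Yanase skew information vs.\ quantum Fisher information}, Proc. Amer. Math. Soc. \textbf{132} (2004), 885--890.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{SS} D. A. Spielman and N. Srivastava, \emph{Graph sparsification by effective resistances}, SIAM J. Comput. \textbf{40} (2011), 1913--1926.

\bibitem{ST} D. A. Spielman and S.-H. Teng, \emph{Spectral sparsification of graphs}, SIAM J. Comput. \textbf{40} (2011), 981--1025.

\bibitem{Tropp} J. A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

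\bibitem{WH} R. F. Werner and A. S. Holevo, \emph{Counterexample to an additivity conjecture for output purity of quantum channels}, J. Math. Phys. \textbf{43} (2002), 4353--4357.

\end{thebibliography}

\end{document}
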